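\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sL}{\mathscr L}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title[Hypertranscendence over fields of abelian functions]{Hypertranscendence and $q$-difference equations over fields of abelian functions}
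\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{39A06, 12H05, 14K20}

\begin{abstract}
De Shalit, Hardouin and Roques determined the differentially algebraic Laurent series that satisfy a linear $q$-difference equation with elliptic coefficients. We extend their theorem to all complex abelian varieties, and to arbitrary systems of algebraic partial differential equations. A solution has differential type at most $k$ if and only if it is a polynomial, over an explicit ring $S$, in solutions coming from quotient abelian varieties of dimension at most $k$. On a simple abelian variety, a solution outside $S$ therefore satisfies no algebraic partial differential equation at all. In one variable, we obtain the classification for coefficients that mix elliptic functions of arbitrary lattices.
\end{abstract}
\maketitle

\section{Introduction}

H\"older's theorem on the Gamma function \cite{Hol} was the first sign that linear difference equations and algebraic differential equations have few solutions in common. Over $\CC(z)$, this principle was established for equations of any order by Adamczewski, Dreyfus and Hardouin \cite{ADH}. The case of genus one is due to de Shalit, Hardouin and Roques \cite{dSHR}. They consider the field $K$ of elliptic functions for the sublattices of a lattice $\Lambda$, and an integer $q\ge2$. They prove that a Laurent series satisfying a linear $q$-difference equation over $K$ is differentially algebraic exactly when it lies in $K[z,z^{-1},\zeta(z,\Lambda)]$. This ring had appeared earlier in de Shalit's work on pairs of difference equations \cite{dS21,dS25}.

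We solve the same problem on an abelian variety of any dimension. In several variables there are many degrees of differential algebraicity. For example, on a product of two elliptic curves, a product $f=f_1(z_1)f_2(z_2)$ of hypertranscendental solutions satisfies $f\,\partial_1\partial_2f=\partial_1f\,\partial_2f$, although its derivatives generate a field of infinite transcendence degree. We show that all intermediate behavior comes from such a separation of variables.

\bigskip

Let $X=V/\Lambda$, $V=\CC^g$, be an abelian variety, and let $q\in\CC$ satisfy $|q|>1$ and $q\Lambda\subset\Lambda$. Let $K$ be the field of meromorphic functions on $V$ that are periodic for some sublattice of finite index in $\Lambda$. It embeds in the field $F$ of formal series $\sum_{n\ge n_0}f_n$, where $f_n$ is a homogeneous rational function of degree $n$ on $V$. The field $F$ contains $\CC[[z_1,\dots,z_g]]$, and equals $\CC((z))$ if $g=1$. Put $\phi f(z)=f(qz)$, and let $R$ be the ring of all $f\in F$ that satisfy a non-trivial equation
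\[
a_0f+a_1\phi f+\dots+a_n\phi^nf=0,\qquad a_i\in K .
\]
Each quotient abelian variety $B$ of $X$ has its own such ring, $R_B\subset R$.

Let $\zeta_1,\dots,\zeta_g$ be meromorphic functions with $\zeta_i(z+\lambda)=\zeta_i(z)+\bar\lambda_i$ for $\lambda\in\Lambda$. They are obtained from the logarithmic derivatives of a theta function. Let $H\subset F$ be the ring of finite sums of homogeneous rational functions, and put
\[
T=K[\zeta_1,\dots,\zeta_g],\qquad S=TH\subset R.
\]
For $g=1$ we recover $S=K[z,z^{-1},\zeta(z,\Lambda)]$. Finally, let
\[
d_f(N)=\operatorname{tr.deg.}K(\partial^\alpha f:|\alpha|\le N)/K .
\]
The order of growth of $d_f$ is Kolchin's \emph{differential type} of $f$.

\begin{thm*}[Theorem \ref{main}]
For $f\in R$ and an integer $k\ge0$, the following are equivalent:
\begin{enumerate}
\item $d_f(N)=o(N^{k+1})$;
\item $d_f(N)=O(N^k)$;
\item $f$ lies in the ring generated by $S$ and the $R_B$ with $\dim B\le k$.
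\end{enumerate}
Moreover, $f$ satisfies a non-trivial algebraic partial differential equation over $K$ if and only if (3) holds with $k=g-1$. If $X$ is simple, this means that $f\in S$.
\end{thm*}

The main theorem of \cite{dSHR} is the case $g=1$, $k=0$, $2\le q\in\mathbb Z$. We know of no earlier classification for $g\ge2$. By restricting abelian functions to a line, we also enlarge the ground field in the original one-variable problem.

\begin{thm*}[Corollary \ref{allell}]
Let $2\le q\in\mathbb Z$, and let $\mathbb K\subset\CC((x))$ be the field generated by the elliptic functions of \emph{all} lattices $L\subset\CC$. A series $f\in\CC((x))$ satisfying a non-trivial linear $q$-difference equation over $\mathbb K$ is differentially algebraic if and only if it is a polynomial over $\mathbb K$ in $x^{\pm1}$ and the functions $\zeta(x,L)$.
\end{thm*}

\bigskip

As in \cite{ADH,dSHR}, we treat separately equations of rank one, simple Galois groups, and extensions. We replace the parametrized Galois groups of \cite{HS} by their infinitesimal counterpart. This is the space $\fc$ spanned by the entries of the matrices $U^{-1}dU$, where $U$ runs over the fundamental matrices of all systems. It is a module over a ring of differential operators; measuring differential transcendence by such modules is an idea of Johnson \cite{Joh}. Our central result, Theorem \ref{pure}, says that all the torsion of $\fc$ comes from proper quotients of $X$.

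Sections 2--4 set up this framework. Section 5 proves an integrability result in the line of \cite{SS,AS,dSHR}, with homogeneous vector bundles in place of monodromy. Section 6 treats rank one. It rests on Proposition \ref{tech}, a counterpart of the result in \cite[Appendix A]{dSHR}, which we prove with a Cousin complex. Section 7 treats simple groups, by an infinitesimal version of Cassidy's theorem \cite{Cas}, and extensions by irreducible modules.

One difficulty has no analogue in dimension one: the solutions on the quotients need not lie in the Picard-Vessiot ring of the given equation, and must be constructed. This is done in Section 8, by a vanishing theorem for Lie algebra cohomology. Section 9 returns to power series. We do not treat non-scalar isogenies or nonlinear difference equations.

\section{Abelian functions and related rings}

\subsection{Quotients and divisors}
The number $q$ is a rational or imaginary quadratic integer, so $\phi$ is an automorphism of $K$. A \emph{$(\phi,\partial)$-ring} is a $\CC$-algebra with an automorphism $\phi$ and commuting derivations $\partial_v$, linear in $v\in V$, such that $\partial_v\phi=q\phi\partial_v$. The letter $\psi$ always denotes a power $\phi^r$, $r\ge1$. An element is \emph{finite} over a $\phi$-field $k$ if its iterates under $\phi$, or equivalently under $\psi$, span a finite dimensional $k$-space.

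A subspace $W\subset V^*$ is \emph{rational} if $W^\perp$ is the Lie algebra of an abelian subvariety of $X$, and \emph{proper} if $W\ne V^*$. Rational subspaces form a countable set, closed under sums and intersections. Unless otherwise stated, $W$ is rational. The corresponding quotient $X_W$ has dimension $\dim W$, and its objects are denoted $K_W,T_W,F_W,R_W$. By Poincar\'e reducibility, $K$ is the union of the function fields $K_W(Y)$, where $Y=W^\perp/N(\Lambda\cap W^\perp)$, $N\ge1$.

Let $Y$ be a complex abelian variety on which $q$ acts, and $k\supset\CC$ a field. Recall that all abelian subvarieties of $Y_{\bar k}$ are defined over $\CC$. If $k$ is a $\phi$-field, $\phi$ acts on $Y_k$ through both factors, as a finite \'etale map.

\begin{lem}\label{deg}
A closed subset $Z\subsetneq Y_k$ with $\psi^{-1}(Z)\subset Z$ is empty.
\end{lem}
\begin{proof}
In codimension $j$, taking the inverse image multiplies degrees with respect to a polarization of $Y$ by $|q|^{2rj}$. Apply this to the components of maximal dimension.
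\end{proof}

Let $\Div=\varinjlim_N\Div(V/N\Lambda)$. Then $\Div=\bigoplus_{W\ne0}\Div^W$, where $\Div^W$ is generated by the prime divisors whose stabilizer has Lie algebra $W^\perp$. The ample prime divisors generate $\Div^{V^*}$. The cokernel of $K^\times/\CC^\times\hookrightarrow\Div$ is an extension of $\mathrm{NS}(X)\otimes\mathbb Q$ by $\mathrm{Pic}^0(X)\otimes\mathbb Q$, and $\psi-1$ is bijective on both groups. Hence
\begin{equation}\label{div}
K^\times\big/\{c\,\psi(b)/b: c\in\CC^\times,\ b\in K^\times\}\simeq\bigoplus_{W\ne0}\Div^W/(\psi-1)\Div^W .
\end{equation}
The same statement for $X_W$ shows that the summand of index $W$ comes from $K_W^\times$.

\subsection{The ring $T$}
The universal vector extension of $X$ is analytically $X^\natural=(V\times\overline V)/\Lambda$. Let $\mathcal N$ be the direct image on $X$ of its algebraic structure sheaf. It is a union of vector bundles, and the invariant vector fields $(v,0)$ define derivations $\partial_v$ of it. These constructions are functorial, and $\mathcal N$ commutes with pull-back by isogenies. By a theorem of Coleman \cite{Col} and Laumon \cite{Lau},
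\begin{equation}\label{CL}
H^0(Y_k,\mathcal N)=k,\qquad H^j(Y_k,\mathcal N)=0\quad(j>0).
\end{equation}
Write $T(Y_k)$ for the generic stalk of $\mathcal N$ on $Y_k$. Restriction to $V\times0$ identifies $\bigcup_NT(V/N\Lambda)$ with $T$. This is a polynomial ring over $K$, and $\phi\zeta_i-\bar q\zeta_i\in K$. With $Y$ as above, $T=\bigcup_YT(Y_{K_W})\otimes_{K_W}T_W$.

\begin{lem}\label{fin}
An element of $T$ that is finite over $K_W$ lies in $T_W$.
\end{lem}
\begin{proof}
The poles of its iterates form a divisor $Z\subset Y_{K_W}$ with $\phi^{-1}(Z)\subset Z$. Apply Lemma \ref{deg} and \eqref{CL}.
\end{proof}

\subsection{A technical result on the ring $T$}
Assume $Y\ne0$. Let $P$ be a domain containing the $\phi$-field $k$. Assume that $P$ is a $(\phi,\partial)$-ring for derivations $\partial_v$, $v\in\Lie Y$, which vanish on $k$. Put
\[
Q=T(Y_k)\otimes_kP,\qquad Q_<=\sum_{Y_0\ne0}T((Y/Y_0)_k)\otimes_kP,
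\]
where $Y_0$ runs over the nonzero abelian subvarieties. The following is proved in Appendix A.

\begin{prop}\label{tech}
Let $b\in Q$, and let $\sL\in P[\partial_v:v\in\Lie Y]$ be a nonzero operator commuting with $\psi$.

(i) If $\sL b\in(\psi-1)Q$, then $b\in(\psi-1)Q+Q_<$.

(ii) Let $k=\CC$, $a_i\in\CC(Y)^\times$ and $c_i\in P^\psi$. Assume that $\sL c_i=0$, so that $\sL(c_i\log a_i)\in Q$. If $\sL(b+\sum c_i\log a_i)\in(\psi-1)Q$, then the part of $\sum c_i\otimes\operatorname{div}(a_i)$ supported on ample prime divisors lies in $(\psi-1)(P^\psi\otimes\Div Y)$.
\end{prop}

\section{Picard-Vessiot theory}

\subsection{Large fields}
A $(\phi,\partial)$-field $\cF\supset T$ is \emph{large} if it is algebraically closed and if, for all $W$, $\psi$ and $A\in\GL_n(K_W)$, there is $U\in\GL_n(\cF)$ with
\begin{equation}\label{fund}
\psi(U)=AU,\qquad \partial_vU=0\quad(v\in W^\perp).
\end{equation}
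Every $(\phi,\partial)$-field containing $T$ has a large extension. Indeed, for each system, adjoin as indeterminates the entries of $U,\phi U,\dots,\phi^{r-1}U$ and their derivatives along $V/W^\perp$. Then take an algebraic closure.

Fix a large $\cF$. The field $C$ of its $\phi$-periodic elements is algebraically closed. Let $\cU_W$ be the $(\phi,\partial)$-ring of elements of $\cF$ finite over $K_W$, and put $\cU=\cU_{V^*}$, $\cH=\cU_0$. Since inhomogeneous equations can be written as systems, $\psi-1$ is surjective on $\cU_W$.

\subsection{The Galois groups}
We use the theory of \cite[Chapter 1]{vdPS}, up to iteration of $\phi$. Let $\cC_W$ be the category whose objects are the $\psi$-modules over $K_W$, for varying $\psi$. Its morphisms are the linear maps commuting with a common iterate. Let $\omega(M)$ be the $C$-space of periodic vectors in $M\otimes\cF$.

For sufficiently divisible $r$, the Picard-Vessiot ring of $M$ is a domain, unchanged by further iteration. Its Galois group is connected, because $K_W$ has no proper finite $\psi$-field extension. Indeed, such an extension is unramified by Lemma \ref{deg}, so it comes from an isogeny. As $C$ is algebraically closed and extension of constants preserves simplicity, this ring tensored with $C$ is isomorphic to $K_WC[U,\det U^{-1}]\subset\cF$.

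In the limit we obtain a connected pro-algebraic group $G_W$ over $C$, under which $\operatorname{Spec}\cU_W$ is a torsor over $K_W\otimes_\CC C$. It is a limit of groups defined over $\CC$, whose representations defined over $\CC$ are the $\omega(M)$. These include all irreducible representations. The solutions of a tensor subcategory generate the fixed ring of the corresponding normal subgroup. Let $G'_W\subset G_W$ be the normal subgroup with fixed ring $T_W\cH$. We omit the index when $W=V^*$. The group $G/G'$ is an extension of the commutative group $G_0$ by a vector group.

\begin{lem}\label{onto}
The maps $G\to G_W$ and $G'\to G'_W$ are onto, and $T\cU_W=T\otimes_{T_W}\cU_W$. The ring $T$ is $\phi$-simple.
\end{lem}
\begin{proof}
Let $M\in\cC_W$. A submodule of $K\otimes M$ defines a rational map from some $Y_{K_W}$ to a Grassmannian. The pull-back of the Pl\"ucker bundle is $\psi$-invariant, hence of degree $0$, so the map is constant. Thus submodules descend to $K_W$, and so do morphisms, by considering graphs. Therefore $G\to G_W$ is onto and $K\cU_W=K\otimes_{K_W}\cU_W$.

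Choose coordinates with $T_W=K_W[\zeta_1,\dots,\zeta_d]$, and $e\in\cH^\times$ with $\phi e=\bar qe$. An element of $G$ fixing $\cH$ translates each $\zeta_i$ by an element of $Ce$. By Lemma \ref{fin}, the largest submodule of $K+\sum K\zeta_i$ that descends to $K_W$ is $K+\sum_{i\le d}K\zeta_i$. Hence $\ker(G\to G_W)$ induces all translations of $\zeta_{d+1},\dots,\zeta_g$. These functions are thus algebraically independent over $K\cU_W$, and any lift of an element of $G'_W$ can be corrected to lie in $G'$.

Finally, $\omega(T)$ is a polynomial ring over $C$ on which $G$ induces all translations. For a nonzero $\phi$-ideal $I\subset T$, the stable ideal $\omega(I)$ therefore contains $1$.
\end{proof}

Let $\Cl$ be the group of rank one objects of $\cC$, modulo those coming from $\cC_0$. It is torsion-free, since $G$ is connected and $\CC^\times$ is divisible, and it embeds in the character group of $G'$. By \eqref{div}, $\Cl=\bigoplus_{W\ne0}\Cl^W$, and the classes in $\Cl^W$ descend to $K_W$.

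\subsection{Connectedness}
A \emph{lower set} is a non-empty set $\cZ$ of rational subspaces, closed under passing to smaller ones. Let $\cU_\cZ=T[\cU_W:W\in\cZ]$. It is the fixed ring of a normal subgroup $G^\cZ$ of $G$. For $\cZ=\{0\}$ this subgroup is $G'$.

\begin{prop}\label{conn}
The group $G^\cZ$ is connected.
\end{prop}
\begin{proof}
We first show that a $\psi$-invariant Brauer class of $K_W$ is trivial. Realize the class and its invariance on a cover $Y$ of $X_W$. Consider the prime divisors along which it remains ramified after pull-back by every $[N]$. Their union is stable under $\psi^{-1}$, hence empty. On a further cover the class is therefore unramified, and by purity \cite{Gro} it comes from $H^2(Y,\mathbb Z/n)$ for some $n$. This group is killed by $[n]^*$.

Suppose that $G^\cZ$ is disconnected. In some algebraic quotient of $G$ its image is finite and non-trivial, hence central. So it acts on some irreducible $M$ by a non-trivial character of finite order. Write $\operatorname{End}M=\bigotimes\mathcal A_i$, where $\mathcal A_i$ is a central simple algebra in $\cC$ on which $G$ acts through a simple adjoint group.

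For each $i$, one of the groups $\ker(G\to G_W)$, $W\in\cZ$, acts trivially on $\mathcal A_i$. Otherwise all of them, and $G'$, would map onto the simple group. By taking commutators, so would their intersection $G^\cZ$. Hence $\mathcal A_i$ descends to some $K_W$, $W\in\cZ$. By the first paragraph and the Skolem--Noether theorem, $\mathcal A_i=\operatorname{End}M_i$ with $M_i\in\cC_W$.

It follows that $M=L\otimes\bigotimes M_i$ with $L$ of rank one. A power of $L$ is a character of $G/G^\cZ\subset G/G'\times\prod_{W\in\cZ}G_W$. This subgroup projects onto each factor, so a further power is a product of characters of the factors. As $\Cl$ is torsion-free, the class of $L$ lies in $\bigoplus_{W\in\cZ}\Cl^W$. Then $G^\cZ$ acts trivially on $M$, a contradiction.
\end{proof}

\section{Differentials of solutions}

\subsection{The module $\fc$}
Choose $t\in\cH^\times$ with $\phi t=qt$ and $\partial_vt=0$ for all $v$. The derivations $D_v=t\partial_v$ commute with $\phi$ and with each other, so they preserve $C$. Let $\cD=C[D_1,\dots,D_g]$ be the resulting ring of differential operators. It is a Noetherian domain, and principal symbols are polynomial functions on $V^*\otimes C$.

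Both $\phi$ and the $D_v$ act on the de Rham complex of $\cF$ over $T\cH$, and commute with $d$. For $U$ as in \eqref{fund}, the matrix
\[
\theta=U^{-1}dU
\]
is fixed by $\psi$ and satisfies $d\theta=-\theta\wedge\theta$. Let $\fc_W$ be the $C$-span of the entries of all these matrices for a given $W$, and let $\fc=\fc_{V^*}$. Periodic vectors that are independent over $C$ are independent over $\cF$. So $\fc_W$ is the space of periodic vectors in $\cF\,d\cU_W=\cF\otimes_C\fc_W$. In particular it is a $\cD$-module. It is spanned over $C$ by vectors killed by all $D_v$, $v\in W^\perp$.

Let $\fg=\Lie G'$. The torsor property identifies $\fc$ with the continuous dual of $\fg$. Under this identification $\theta$ is the representation of $\fg$ on the solutions, and $d:\fc\to\bigwedge^2\fc$ is the Chevalley--Eilenberg differential. By Lemma \ref{onto}, $\fc_W$ is the dual of $\Lie G'_W$. Put
\[
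\fc_\cZ=\sum_{W\in\cZ}\fc_W,\qquad \fc_{<W}=\sum_{W'\subsetneq W}\fc_{W'},\qquad \fc_<=\fc_{<V^*}.
\]
The annihilator of $\fc_\cZ$ is $\Lie G^\cZ$. Hence, by Proposition \ref{conn}, for $f\in\cU$,
\begin{equation}\label{crit}
f\in\cU_\cZ\iff df\in\cF\fc_\cZ .
\end{equation}

We shall also need to integrate cocycles. Let $\beta\in\fc^n$ be the differential of an algebraic $1$-cocycle of $G'$ with values in the solution space $C^n$ of \eqref{fund}. Since $\operatorname{Spec}\cU$ is a $G'$-torsor over an affine base, the cocycle becomes a coboundary in $\cU^n$. So there is $w\in\cU^n$ such that, for a suitable $\psi$,
\begin{equation}\label{coc}
\beta=dw+\theta w,\qquad (\psi-1)w\in U^{-1}(T\cH)^n .
\end{equation}
For the second relation, take $\psi$ fixing $\beta$ and put $y=Uw$. Then $dy=U\beta$, so $d(\psi y-Ay)=0$, and \eqref{crit} applies with $\cZ=\{0\}$.

\subsection{Purity}
Let $\cD_W=\cD/\sum_{v\in W^\perp}\cD D_v$. Let $\Sigma_W$ be the multiplicative set of operators whose principal symbol does not vanish identically on $W$. The graded module of $\cD_W$ is the ring of polynomial functions on $W$. Thus $s\in\Sigma_W$ raises degrees in $\cD_W$ by exactly $\operatorname{ord}s$. Call a $\cD$-module \emph{$W$-pure} if each finitely generated submodule embeds in a power of $\cD_W$. For $W=V^*$ this means torsion-free.

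\begin{thm}\label{pure}
For every $W\ne0$, the module $\fc_W/\fc_{<W}$ is $W$-pure.
\end{thm}

The proof is by induction on $g$ and ends in Section 8. Let $W$ be proper and $\mathfrak b$ a complement of $W^\perp$. With the derivations from $\mathfrak b$, the field $\cF$ is large for $X_W$. By induction, $N=\fc_W/\fc_{<W}$ is torsion-free over $C[D_v:v\in\mathfrak b]$. Let $N_1\subset N$ and $C_1\subset C$ be the parts killed by $W^\perp$. Then $N=C\otimes_{C_1}N_1$, and finitely generated submodules of $N_1$ embed in free $C_1[D_v:v\in\mathfrak b]$-modules. So $N$ is $W$-pure.

Let $\ft$ be the torsion submodule of $\fc$. It contains $\fc_<$, and \emph{it remains to prove that $\ft=\fc_<$.}

\begin{lem}\label{indep}
Let $\cZ\subset\cZ'$ be lower sets, and assume Theorem \ref{pure} for the members of $\cZ'$.

(i) For $0\ne W\in\cZ'$ we have $\fc_W\cap\sum_{W'\not\supset W}\fc_{W'}=\fc_{<W}$.

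(ii) The module $\fc_{\cZ'}/\fc_\cZ$ has a finite filtration whose graded pieces are direct sums of $W$-pure modules, with $W\in\cZ'\setminus\cZ$.
\end{lem}
\begin{proof}
If $W'\not\supset W$, choose $v\in W'^\perp\setminus W^\perp$. Each element of $\fc_{W'}$ is killed by a monic polynomial in $D_v$, and this lies in $\Sigma_W$. Treating the terms in turn, we kill any element of the sum in (i) by an element of $\Sigma_W$. Purity now gives (i). For (ii), filter by $\dim W$ and use (i).
\end{proof}

\subsection{Torsion in a tensor product}
The next proof uses a standard device of algebraic microlocalization.

\begin{lem}\label{tensor}
Let $N$ be a finitely generated $\cD$-module, and let $W_1+W_2=V^*$. There are submodules $N_1,N_2\subset N$, with $N_i=0$ if $W_i=0$, such that:

(a) no submodule of $N_i$ has a nonzero map to a module $\cD_W$ with $W\supset W_i$;

(b) the torsion of $N\otimes_CN$ is contained in $N_1\otimes N+N\otimes N_2$.
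\end{lem}
\begin{proof}
Let $\deg$ be the degree function of a good filtration on $N$, and put
\[
\nu_i(n)=\inf\{\deg(sn)-\operatorname{ord}s:\ s\in\Sigma_{W_i}\}.
\]
For $a\in\cD$, the identity $s^ja=\sum_l\binom jl\operatorname{ad}(s)^l(a)s^{j-l}$ gives
\[
\deg(s^jan)-\operatorname{ord}s^j\le\operatorname{ord}a+\max\{\deg(sn)-\operatorname{ord}s,\ \deg n-j\}.
\]
Letting $j\to\infty$, we get $\nu_i(an)\le\operatorname{ord}a+\nu_i(n)$. Equality holds for $a\in\Sigma_{W_i}$, by the definition of $\nu_i$. If $s$ and $s'$ give a common upper bound for $\nu_i(n)$ and $\nu_i(n')$ respectively, then $s^js'$ gives it for both when $j$ is large. Hence $\nu_i(n+n')\le\max\{\nu_i(n),\nu_i(n')\}$.

So $N_i=\{n:\nu_i(n)=-\infty\}$ is a submodule, and it is zero if $W_i=0$. The filtration induced by $\deg$ on a submodule of $N$ is good. Thus a map $u$ from that submodule to $\cD_W$ raises degrees by at most a constant $c$. If $W\supset W_i$, it follows that $\deg u(n)\le\nu_i(n)+c$. This proves (a).

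The function $\nu_i$ defines a separated filtration on $N/N_i$, and the symbols of $\Sigma_{W_i}$ act injectively on the graded module. So its associated primes define varieties containing $W_i$. The associated varieties of a tensor product over $C$ are the products of those of the factors. An operator with symbol $\sigma\ne0$ acts on the graded module of $N/N_1\otimes N/N_2$ by $\sigma(\xi_1+\xi_2)$. This polynomial does not vanish identically on $W_1\times W_2$, so the action is injective. This proves (b).
\end{proof}

Since $d$ is $\cD$-linear, $d\ft$ is torsion. Taking $W_1=V^*$ and $W_2=0$ gives $d\ft\subset\ft\otimes\fc$. Therefore \emph{$\ft$ is $G'$-stable, and $d\ft\subset\bigwedge^2\ft$.}

\section{$\partial$-integrability and descent}

\begin{prop}\label{desc}
Let $M\in\cC$ be irreducible, with system $\psi(y)=Ay$. Suppose that
\begin{equation}\label{int}
\partial_vA=q^r\psi(B)A-AB
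\end{equation}
for some $0\ne v\in V$ and $B\in\gl_n(K)$. Then $M$ descends to $K_W$, where $W$ is the largest rational subspace orthogonal to $v$.
\end{prop}
\begin{proof}
Put $k=K_W$, and realize $A$ and $B$ over some $k(Y)$, with $\Lie Y=W^\perp$. Relation \eqref{int} says that $\nabla=\partial_v-B$ is compatible with $\psi$.

No prime divisor $Z$ of $Y_k$ is tangent to $v$, since its stabilizer would then be $Y$. A $\nabla$-stable lattice in $M$ over the local ring of $Z$ therefore has a horizontal basis after completion. In particular it is unique. By uniqueness and Galois descent, its existence can be tested after pull-back by $\psi$. The finitely many $Z$ without such a lattice thus form a set stable under $\psi^{-1}$, which is empty by Lemma \ref{deg}. The lattices define a $\nabla$-stable reflexive sheaf $\mathcal E$ with $\psi^*\mathcal E\simeq\mathcal E$. By Lemma \ref{deg} again, $\mathcal E$ is locally free.

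The automorphisms of $\mathcal E_{\bar k}$ covering translations form an algebraic group whose Lie algebra contains $\nabla$. This group maps onto $Y_{\bar k}$, so $\mathcal E_{\bar k}$ is translation invariant. By the theorem of Miyanishi and Mukai \cite[Theorem 4.17]{Muk}, it is a direct sum of bundles $L_i\otimes\mathcal E_i$. Here $L_i\in\mathrm{Pic}^0(Y)(\bar k)$, and $\mathcal E_i$ is an iterated extension of trivial line bundles.

Extend $\psi$ to $\bar k$. After iteration, $\psi^*L_i\simeq L_i$. Let $h\in H^1(Y,\mathcal O)\otimes\bar k$ be the logarithmic derivative of the point $L_i$ along a vector of $\Lie X_W$. Since $q$ acts by $\bar q$ on $H^1(Y,\mathcal O)$, we get $h=|q|^{2r}\psi(h)$. The norm to $k$ of a nonzero coordinate of $h$ would be a $\psi$-eigenvector with eigenvalue different from $1$, contrary to Lemma \ref{fin}. So $h=0$, and $L_i$ is defined over $\CC$. It is killed by the dual of the isogeny $q^r-1$, hence is torsion.

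After passing to a cover of $Y$, the $L_i$ are trivial. Then $H^0(Y_k,\mathcal E)$ is a nonzero object of $\cC_W$, whose extension to $K$ maps onto the irreducible module $M$. By Lemma \ref{onto}, $M$ descends.
\end{proof}

Let $M$ be irreducible, and let $W$ be minimal such that $M$ descends to $K_W$. Choose coordinates with $W=\langle z_1,\dots,z_d\rangle$, and $U$ as in \eqref{fund}. As $G/G'$ is solvable, $M$ is still irreducible under $G'$. By Leibniz's rule,
\begin{equation}\label{Theta}
\Theta(x)=\sum_\alpha(D^\alpha\theta)(x)\frac{s^\alpha}{\alpha!}
\end{equation}
is a Lie algebra homomorphism $\fg\to\gl_n(C[[s_1,\dots,s_d]])$.

\begin{lem}\label{first}
For $0\ne v\in C^d$ there is $x\in\fg$ with $\theta(x)=0$ and $(D_v\theta)(x)\ne0$, where $D_v=\sum v_iD_i$.
\end{lem}
\begin{proof}
The action of $G'$ on $\left(\begin{smallmatrix}U&D_vU\\0&U\end{smallmatrix}\right)$ defines a representation with differential $\left(\begin{smallmatrix}\theta&D_v\theta\\0&\theta\end{smallmatrix}\right)$. If the lemma fails, its image is isogenous to the image of $G'$ on $M$. It is then reductive, and the representation splits. So for some $h\in\gl_n(C)$, the matrix $B=t^{-1}(D_vU-Uh)U^{-1}$ is $G'$-invariant. Its entries lie in $T\otimes_\CC\cH$, and it satisfies \eqref{int} for a suitable $\psi$.

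Project $\cH$ onto the generalized $1$-eigenspace of $\psi$. This is $\cF^\psi[\ell]$, where $\psi\ell=\ell+1$. Then apply a $\CC$-linear form on $\cF^\psi$ that does not kill all the $v_i$. We obtain \eqref{int} with $0\ne v\in\CC^d$ and $B\in\gl_n(K[\zeta_1,\dots,\zeta_g,\ell])$.

If $B$ had positive total degree, a top coefficient $B_0\ne0$ would satisfy $q^r\bar q^{rj}\psi(B_0)A=AB_0$ for some $j\ge0$. By irreducibility $B_0$ would be invertible, and its determinant would contradict Lemma \ref{fin}. Thus $B\in\gl_n(K)$.

The same $B$ serves for every vector of $v+W^\perp$. For a very general such vector, the largest orthogonal rational subspace is strictly contained in $W$. Proposition \ref{desc} now contradicts the minimality of $W$.
\end{proof}

\section{Rank one}

\begin{lem}\label{inhom}
Let $W$ be proper, and let $w\in\cU$ satisfy $(\psi-1)w\in T\cU_W$. If $\sL\,dw\in\cF\fc_W$ for a nonzero $\sL\in C[D_v:v\in W^\perp]$, then $dw\in\cF\fc_<$.
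\end{lem}
\begin{proof}
We may assume that $\psi$ commutes with $\sL$. By \eqref{crit}, $\sL w\in T\cU_W$. By Lemma \ref{onto}, we may apply Proposition \ref{tech}(i) with $k=K_W$, $P=\cU_W$ and $b=(\psi-1)w$. It gives $b=(\psi-1)h+\sum b_i$, with $h\in T\cU_W$ and $b_i\in\cU_{W_i}$, all $W_i$ being proper. Solve $(\psi-1)w_i=b_i$ in $\cU_{W_i}$. Then $w-h-\sum w_i\in C$.
\end{proof}

Let $G_u$ be the unipotent radical of $G'$, and $\fu$ its Lie algebra. The group $G'/G_u$ is a subgroup of the reductive quotient of $G$, and contains its derived group. Hence every irreducible representation of $G'$, in particular every character, extends to $G$.

\begin{prop}\label{closed}
If $\eta\in\ft$ and $d\eta=0$, then $\eta\in\fc_<$.
\end{prop}
\begin{proof}
The form $\eta$ comes from a commutative algebraic quotient of $G'$, which is the product of a vector group and a torus. By \eqref{coc},
\[
\eta=dw+\sum c_i\frac{du_i}{u_i},\qquad (\psi-1)w=b\in T\cH,\qquad \psi u_i=a_iu_i,
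\]
with $c_i\in C$ and $a_i\in K^\times$. Modifying $\eta$ by an element of $\fc_<$, we may assume that the classes of the $a_i$ are linearly independent elements of $\Cl^{V^*}$.

Let $\sL\ne0$ kill $\eta$, and let $\psi$ fix the $c_i$ and the coefficients of $\sL$. Write formally
\[
\sL\Bigl(w+\sum c_i\log u_i\Bigr)=y+\sum\sL(c_i)\log u_i,\qquad y\in\cU .
\]
Then $dy+\sum\sL(c_i)\,du_i/u_i=0$. A form in $\fc\cap d\cU$ is the differential of an additive character, whereas the $u_i$ define independent multiplicative characters of $G'$. So $\sL(c_i)=0$ and $dy=0$, whence $y\in T\cH$.

Now $(\psi-1)y=\sL(b+\sum c_i\log a_i)$. Proposition \ref{tech}(ii) shows that $\sum c_i\otimes[a_i]=0$ in $C\otimes\Cl^{V^*}$, so all $c_i$ vanish. Apply Lemma \ref{inhom} with $W=0$.
\end{proof}

\section{Simple Galois groups and extensions}

Let $\fr\subset\fc$ be the annihilator of $\fu$, so that $\fc/\fr=\fu^*$. Let $\bar\ft$, $\fu_W^*$ and $\fu_<^*$ be the images of $\ft$, $\fc_W$ and $\fc_<$ in $\fu^*$.

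\subsection{The reductive quotient}
\begin{prop}\label{red}
We have $\ft\cap\fr\subset\fc_<$.
\end{prop}
\begin{proof}
The $G'$-stable space $\ft\cap\fr$ is the sum of a space of closed forms and of the duals $\fs^*$ of some simple factors of $\fg/\fu$. Proposition \ref{closed} deals with the closed forms.

Let $\fs^*\subset\ft$, and let $M$ correspond to the adjoint representation on $\fs$. It suffices to show that $M$ descends to some $K_W$ with $W$ proper. Suppose not, so that $d=g$ in \eqref{Theta}. Choose $U$ so that $\fs=\theta(\fg)\subset\gl_n(C)$ is defined over $\CC$. Then $\Theta(\fg)\subset\fs[[s_1,\dots,s_g]]$.

The linear terms of the $\Theta(x)$ with $\theta(x)=0$ form an $\fs$-submodule of $C^g\otimes\fs$. It has the form $E\otimes\fs$, and $E=C^g$ by Lemma \ref{first}. Since $[\fs,\fs]=\fs$, the image of $\Theta$ is dense. So the derivatives of a nonzero element of $\fs^*$ are linearly independent, contrary to $\fs^*\subset\ft$.
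\end{proof}

\subsection{Extensions by an irreducible module}
\begin{prop}\label{ext}
An element of $\bar\ft$ that is closed as a form on $\fu$ lies in $\fu_<^*$.
\end{prop}
\begin{proof}
These elements form a representation of the reductive group $G'/G_u$, so we may treat one irreducible subrepresentation. It is spanned by the coordinates of an equivariant surjection $\fu\to\omega(M)=C^n$, with $M$ irreducible. Take $W,d,U,\theta$ as in \eqref{Theta}.

Work in a sufficiently large algebraic quotient of $G'$, and choose a Levi subgroup. The surjection extends to an algebraic cocycle vanishing on that subgroup. Its differential $\beta\in\fc^n$ satisfies $d\beta=-\theta\wedge\beta$. The surjection also has a Levi-equivariant lift $\beta+\gamma\in\ft^n$, where $\gamma:\fg/\fu\to C^n$ is equivariant.

If $G'$ acts trivially on $M$, then $\beta+\gamma$ is closed, and Proposition \ref{closed} applies. Assume that it does not. An element $x\in\fu$ sends $\beta+\gamma$ to $\theta\cdot\beta(x)$. So the entries of $\theta$ lie in $\ft$, hence in $\fc_<$ by Proposition \ref{red}. If $\gamma\ne0$, then $\omega(M)$ is a simple factor of $\fg/\fu$, and the entries of $\gamma$ are combinations of those of $\theta$. In all cases $\beta\in\ft^n$.

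Put $\mathcal O_j=C[[s_1,\dots,s_j]]$, and define $\mathrm B:\fg\to\mathcal O_g^n$ from $\beta$ as in \eqref{Theta}. Then $(\Theta,\mathrm B)$ is a homomorphism to $\gl_n(\mathcal O_d)\ltimes\mathcal O_g^n$. So $\mathfrak n=\mathrm B(\ker\Theta)$ is stable under $\Theta(\fg)$. It is closed, because $\fg$ is linearly compact.

The closed associative algebra generated by $\Theta(\fg)$ is the full matrix algebra over $\mathcal O_d$. Indeed, its constant terms fill the matrix algebra over $C$, by Burnside's theorem. The linear terms of its elements without constant term form a bimodule over that matrix algebra, and this bimodule is everything by Lemma \ref{first}.

Hence $\mathfrak n=\mathfrak n_0^n$ for a closed $\mathcal O_d$-submodule $\mathfrak n_0\subset\mathcal O_g$. As $\beta$ is torsion, $\mathfrak n_0\ne\mathcal O_g$. By successive approximation, its image in $\mathcal O_g/(s_1,\dots,s_d)$ is a proper closed subspace. Dually, there is a nonzero $\sL\in C[D_{d+1},\dots,D_g]$ such that $\sL\beta$ vanishes on $\ker\Theta$. The entries of $\sL\beta$ therefore lie in the $\cD$-module generated by the entries of $\theta$, which is contained in $\fc_<\cap\fc_W$.

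If $d=g$, then $\sL$ is a scalar and $\beta\in\fc_<^n$. If $d<g$, apply Lemma \ref{inhom} to the coordinates of the vector $w$ in \eqref{coc}. Again $\beta\in\fc_<^n$.
\end{proof}

\section{The unipotent radical}

The space $\fu_W^*$ is dual to the Lie algebra $\fu_W$ of the unipotent radical of $G'_W$.

\begin{lem}\label{cd}
The complex $\bigwedge^\bullet\fu_W^*$ is exact in degrees $j\ge2$.
\end{lem}
\begin{proof}
The fixed ring of this unipotent radical is generated by $T_W\cH$ and the solutions of the semisimple objects of $\cC_W$. So it is $\phi$-stable. Unipotent torsors over an affine base are trivial, so $\cU_W$ is a union of polynomial rings over it. The relative de Rham complex $\cU_W\otimes_C\bigwedge^\bullet\fu_W^*$ is therefore exact in positive degrees. The operator $\psi-1$ is surjective on each term, since every $\psi^m-1$ is surjective on $\cU_W$.

Let $\alpha\in\bigwedge^j\fu_W^*$ be closed and fixed by $\psi$. In the de Rham complex, write successively $\alpha=d\gamma$, $(\psi-1)\gamma=d\epsilon$ and $\epsilon=(\psi-1)\epsilon'$. Then $\gamma-d\epsilon'$ is a $\psi$-invariant primitive of $\alpha$, so it lies in $\bigwedge^{j-1}\fu_W^*$.
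\end{proof}

\begin{proof}[End of the proof of Theorem \ref{pure}]
All subspaces $W$, and all members of lower sets, are proper in this proof.

\emph{Step 1: a splitting.} Put $\fr_W=\fr\cap\fc_W$. The unipotent radical of $G'/G^\cZ\subset\prod_{W\in\cZ}G'_W$ is the kernel of its map to the product of the reductive quotients. Dually, $\fr\cap\fc_\cZ=\sum_{W\in\cZ}\fr_W$.

For $W\ne0$, choose a complement $\fv_W$ of $\fc_{<W}+\fr_W$ in $\fc_W$. The sum of the $\fv_W$ is direct modulo $\fr$. Indeed, suppose that $\sum x_W\in\fr$ with $x_W\in\fv_W$, and take $W$ maximal with $x_W\ne0$. Apply the preceding formula to the lower set generated by the indices that occur. Lemma \ref{indep}(i) then gives $x_W\in\fc_{<W}+\fr_W$, which is absurd. Thus
\[
\fu_<^*=\bigoplus_W\fv_W,\qquad \fu_W^*=\bigoplus_{W'\subset W}\fv_{W'} .
\]

\emph{Step 2: an acyclic subcomplex.} In positive degrees, let $\mathsf A_\cZ=\sum_{W\in\cZ}\bigwedge^\bullet\fu_W^*$. It is the direct sum, over $W\in\cZ$, of the spans of the products $\fv_{W_1}\wedge\dots\wedge\fv_{W_j}$ with $\sum W_i=W$. So its filtration by $\dim W$ has graded pieces that are direct sums of the complexes $\bigwedge^\bullet\fu_W^*/\mathsf A_{<W}$. By Lemma \ref{cd}, the long exact sequence, and induction on $\dim W$, these quotients and all the $\mathsf A_\cZ$ are exact in degrees $\ge2$. Write $\mathsf A$ for the complex attached to the set of all proper subspaces.

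\emph{Step 3: conclusion.} Suppose that $\bar\ft\ne\fu_<^*$. Choose $e\in\bar\ft$ whose class modulo $\fu_<^*$ is nonzero and $G_u$-invariant. Then $de\in\bigwedge^2\fu_<^*$. We claim that $de\in\mathsf A$. This means that its component in $\fv_{W_1}\otimes\fv_{W_2}$ vanishes whenever $W_1+W_2=V^*$.

Lift $e$ to $\tilde e\in\ft$. Then $d\tilde e$ is a torsion element of $N\otimes N$ for some finitely generated $N\subset\ft$. Take $N_1,N_2$ from Lemma \ref{tensor}. By property (a) and Lemma \ref{indep}(ii),
\[
N_i\cap\fc_<\subset\sum_{W\not\supset W_i}\fc_W .
\]
The projection $\fc_<\to\fu_<^*\to\fv_{W_i}$ kills the right hand side. It therefore extends to a linear map $p_i:\ft\to\fv_{W_i}$ that kills $N_i$. By Proposition \ref{red}, $p_i$ factors through $\bar\ft$. By property (b), $(p_1\otimes p_2)(d\tilde e)=0$. This proves the claim.

By Step 2, $de=de'$ for some $e'\in\fu_<^*$. Proposition \ref{ext} gives $e-e'\in\fu_<^*$, a contradiction. So $\ft\subset\fc_<+\fr$, and Proposition \ref{red} yields $\ft=\fc_<$.
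\end{proof}

\begin{cor}\label{abstract}
Let $\cZ$ be a lower set and $f\in\cU\setminus\cU_\cZ$. There is $W\notin\cZ$ with the following property. If $v_1,\dots,v_m\in V$ are linearly independent modulo $W^\perp$, then all the derivatives $\partial_{v_1}^{\alpha_1}\cdots\partial_{v_m}^{\alpha_m}f$ are algebraically independent over $\cU_\cZ$.
\end{cor}
\begin{proof}
By \eqref{crit}, $df$ is nonzero in $\cF\otimes_C(\fc/\fc_\cZ)$. In the filtration of Lemma \ref{indep}(ii), its leading term has a nonzero component in $\cF\otimes N$, where $N$ is $W$-pure and $W\notin\cZ$. A nonzero operator in $\cF[D_{v_1},\dots,D_{v_m}]$ has a symbol that does not vanish identically on $W$, so it is injective on $\cF\otimes N$. Hence the differentials of the derivatives are linearly independent modulo $\cF\,d\cU_\cZ$.
\end{proof}

\section{Conclusion of the proof}

\subsection{Return to power series}
\begin{lem}\label{const}
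Let $k_0((x))$ be a $\phi$-subfield of $\cF$, with $\phi(\sum a_nx^n)=\sum q^na_nx^n$. If $I\subset k_0((x))$ is a $k_0[x^{\pm1}]$-submodule, then $\cH I\cap k_0((x))=I$.
\end{lem}
\begin{proof}
Choose representatives of $\CC^\times/q^{\mathbb Z}$, including $1$. Let $\cH'\subset\cH$ be the sum of the corresponding generalized eigenspaces of $\phi$. Then $\cH I=\cH'I$ and $1\in\cH'$. So it suffices to show that $k_0((x))\otimes_{k_0}\cH'\to\cF$ is injective.

The source is a union of iterated extensions of constant $\phi$-modules of rank one. A nonzero kernel would therefore contain an eigenvector with complex eigenvalue. Expansion in powers of $x$ shows that such a vector has the form $x^n\otimes h$, so it is not in the kernel.
\end{proof}

Write $F=k_0((z_1))$, where $k_0$ is the field of homogeneous rational functions of degree $0$. Extend $\phi$ to the algebraic closure $\overline F$, trivially on $\bar k_0$ and by $\phi(z_1^\mu)=q^\mu z_1^\mu$. Let $\Xi=\bar k_0^\times z_1^{\mathbb Q}$ be the group of nonzero homogeneous algebraic functions. For any subspace $W\subset V^*$, let $\Xi_W$ consist of those algebraic over $\operatorname{Sym}W$. Take a large $\cF\supset\overline F$ containing, for all $\psi$ and $\chi\in\Xi$, a nonzero solution $e_\chi$ of $\psi(e_\chi)=\chi e_\chi$.

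\begin{prop}\label{series}
For every lower set $\cZ$, we have $F\cap\cU_\cZ=S[R_W:W\in\cZ]$.
\end{prop}
\begin{proof}
The inclusion $\supset$ is clear. Let $f\in F\cap\cU_\cZ$, and fix a $\psi$ common to the finitely many systems needed to express $f$. For $\chi\in\Xi_W$ put
\[
R_W^\chi=\{y\in\overline{F_W}:\ ye_\chi\in\cU_W\}.
\]
This depends only on $\chi$ modulo $\CC^\times$.

We use the formal classification of $q$-difference systems \cite[\S1.4]{vdPR}, which holds over any algebraically closed field of constants of characteristic $0$. It shows that a system over $K_W$ is equivalent over $\overline{F_W}$ to a direct sum of systems with matrices $\chi\exp(J)$, where $\chi\in\Xi_W$ and $J$ is a complex nilpotent matrix. The factors $\exp(J)$ are solved in $\cH$. So the gauge matrix $\Gamma\in\GL_n(\overline{F_W})$ satisfies $\Gamma\operatorname{diag}(e_{\chi_i})\in\GL_n(\cU_W)$, and $f$ lies in a sum of spaces
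\[
T\cH\,e_{\chi_1\cdots\chi_m}R_{W_1}^{\chi_1}\cdots R_{W_m}^{\chi_m},\qquad W_i\in\cZ .
\]
The $\psi$-modules $\overline F\cH e_\chi$, $\chi\in\Xi/\CC^\times$, have pairwise no common composition factor over $\overline F$. Their sum is therefore direct, and we may keep only terms with $\chi_1\cdots\chi_m=1$. We need two facts.

\emph{(a) For $\chi\in\Xi_W$, the element $1$ is a sum of products from $R_W^\chi R_W^{1/\chi}$.} Let $\chi$ have degree $\mu$, and let $\sum p_j\chi^j=0$ be its minimal equation, with $p_j\in\operatorname{Sym}W$ homogeneous. Choose $a_j\in K_W$ with leading term $q^{-r\mu j(j-1)/2}p_j$, and $a_j=0$ if $p_j=0$. After the substitution $y\mapsto ye_\chi$, the equation $\sum a_j\psi^jy=0$ has slope zero, and $1$ is a characteristic root. So $\chi$ is, modulo $\CC^\times$, one of the $\chi_i$ of this equation. The $i$-th diagonal entry of $\Gamma^{-1}\Gamma=1$ gives (a).

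\emph{(b) If $\chi_1\cdots\chi_m=1$ with $\chi_i\in\Xi_{W_i}$, then $\chi_1\chi_2'\cdots\chi_m'=1$ for some $\chi_i'\in\Xi_{W_1\cap W_i}$.} Let $0\ne v\in W_1^\perp$. Extend $h(z)\mapsto h(z+xv)$ to an embedding of the algebraic functions into Puiseux series in $1/x$, equal to the identity on functions algebraic over $\operatorname{Sym}v^\perp$. The leading coefficient is then a multiplicative map fixing $\chi_1$. It sends homogeneous elements of $\operatorname{Sym}W$ to homogeneous elements of $\operatorname{Sym}(W\cap v^\perp)$. Taking leading terms in a minimal equation, we see that it sends $\Xi_W$ to $\Xi_{W\cap v^\perp}$. Letting $v$ run through a basis of $W_1^\perp$ gives (b).

Now take a product $y_1\cdots y_m$, with $y_i\in R_{W_i}^{\chi_i}$ and $\prod\chi_i=1$. By (a), it is a sum of products
\[
(y_1u_2\cdots u_m)\prod_{i\ge2}(y_iu_i'),\qquad u_i\in R_{W_1\cap W_i}^{\chi_i'},\quad u_i'\in R_{W_1\cap W_i}^{1/\chi_i'} .
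\]
By (b), the first factor lies in $R^1_{W_1}$, and the exponents $\chi_i/\chi'_i$ of the others have product $1$. Induction on $m$ gives $f\in T\cH[R_W^1:W\in\cZ]$.

Finally, $\overline{F_W}$ has an $F_W$-basis contained in $\Xi_W\subset\cH$. It consists of $\phi$-eigenvectors, so the coordinates of an element of $R^1_W$ are finite over $K_W$. Hence $R_W^1\subset\cH R_W$. Apply Lemma \ref{const} to $I=S[R_W:W\in\cZ]$.
\end{proof}

\subsection{The Main Theorem}
\begin{thm}[Main Theorem]\label{main}
Let $f\in R$ and $k\ge0$. If $f\in S[R_W:\dim W\le k]$, then $d_f(N)=O(N^k)$. Otherwise there are $k+1$ linearly independent directions along which $f$ satisfies no non-trivial algebraic partial differential equation over $K$, and $d_f(N)\ge\binom{N+k+1}{k+1}$ for all $N$.
\end{thm}
\begin{proof}
The differential ring $S$ has finite transcendence degree over $K$. The derivatives of order at most $N$ of an element of $R_W$ span a space of dimension $O(N^{\dim W})$. This gives the first assertion. The second follows from Proposition \ref{series} and Corollary \ref{abstract}, with $\cZ=\{W:\dim W\le k\}$.
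\end{proof}

Other lower sets give finer statements. For instance, take $\cZ=\{W:W\subset v^\perp\}$. Then $f\in R$ satisfies an algebraic differential equation in the single direction $v$ if and only if $f\in SR_W$, where $W$ is the largest rational subspace orthogonal to $v$.

\subsection{Series in one variable}
Let the line $\CC v$ have Zariski dense image in $X$. Then $h\mapsto h(xv)$ is a well defined $\phi$-homomorphism $T\to\CC((x))$. It is injective by Lemma \ref{onto}, and we identify $T$ with its image.

\begin{thm}\label{line}
Let $f\in\CC((x))$ satisfy a non-trivial linear $\phi$-difference equation over $K$. Then $f$ is differentially algebraic if and only if
\[
f\in K[x,x^{-1},\zeta_1(xv),\dots,\zeta_g(xv)].
\]
\end{thm}
\begin{proof}
This ring is stable under $d/dx$ and has finite transcendence degree, so its elements are differentially algebraic.

Conversely, complete $v$ to a basis $v,v_2,\dots,v_g$. Form the universal $\CC((x))$-algebra with commuting derivations extending $\partial_{v_2},\dots,\partial_{v_g}$ on $T$. It is the polynomial ring in the derivatives of positive order of a transcendence basis of $\CC((x))$ over $T$. By universality, $\phi$ and $\partial_v=d/dx$ extend to it with the required commutation rules. Thus $\CC((x))$ lies in a large field.

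By density, $v\notin W^\perp$ for all $W\ne0$. If $f$ is differentially algebraic, Corollary \ref{abstract} with $\cZ=\{0\}$ gives $f\in T\cH$. Apply Lemma \ref{const} to $I=T[x^{\pm1}]$.
\end{proof}

\begin{cor}\label{allell}
Let $2\le q\in\mathbb Z$. The differentially algebraic series in $\CC((x))$ that are finite over $\mathbb K$ form the ring $\mathbb K[x^{\pm1},\zeta(x,L):L\text{ a lattice}]$.
\end{cor}
\begin{proof}
The generators of this ring have both properties. Conversely, a given equation involves finitely many lattices $L_i$. Let $X$ be the Zariski closure of the diagonal line in $\prod\CC/L_i$. Restricted to this line, $K$ is generated by the elliptic functions of the lattices $NL_i$, and $T[x]=K[x,\zeta(x,L_i)]$. Apply Theorem \ref{line}.
\end{proof}

\section{Appendix A: Proof of Proposition \ref{tech}}

Let $k\supset\CC$ be any field and $\mathfrak y=\Lie Y$. For an irreducible subvariety $Z\subset Y_k$ of codimension $j\ge1$, let $E_Z$ be the $j$-th local cohomology of $\mathcal N$ at the generic point of $Z$. For a divisor, this is the space of polar parts along $Z$. The Cousin complex is a flasque resolution of $\mathcal N$ \cite[Chapter IV]{Har}. By \eqref{CL}, the complex
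\[
\mathsf E(Y):\qquad 0\to T(Y_k)/k\to\bigoplus_{\operatorname{codim}Z=1}E_Z\to\bigoplus_{\operatorname{codim}Z=2}E_Z\to\cdots
\]
is exact. The ring $k[\mathfrak y]$ of constant coefficient operators acts on it.

Flat pull-back embeds $\mathsf E(Y/Y_0)$ in $\mathsf E(Y)$. Let $\mathsf E_<(Y)$ be the sum of these subcomplexes for $Y_0\ne0$, and let $\overline{\mathsf E}(Y)$ be the quotient. In degree $j\ge1$ it is $\bigoplus_Z\overline E_Z$, where $\overline E_Z=E_Z/\sum E_{Z/Y_0}$ and $Y_0\ne0$ stabilizes $Z$. For an isogeny $Y_1\to Y$, averaging identifies each of the three complexes on $Y$ with the invariants of the kernel in the corresponding complex on $Y_1$.

\begin{lem}\label{cousin}
For $Y\ne0$, the complex $\overline{\mathsf E}(Y)$ is exact and its terms are torsion-free over $k[\mathfrak y]$.
\end{lem}
\begin{proof}
We use induction on $\dim Y$, for all fields $k$ at once.

\emph{Exactness.} Let $Y_0\ne0$. An element of $\mathsf E(Y/Y_0)\cap\sum_{Y_1\not\subset Y_0}\mathsf E(Y/Y_1)$ is killed by a product of derivations $\partial_v$ with $v\notin\Lie Y_0$. By induction it lies in $\mathsf E_<(Y/Y_0)$. So the filtration of $\mathsf E_<(Y)$ by $\dim Y/Y_0$ has graded pieces that are direct sums of the exact complexes $\overline{\mathsf E}(Y/Y_0)$. Hence $\mathsf E_<(Y)$ and $\overline{\mathsf E}(Y)$ are exact. In particular $\overline{\mathsf E}^0$ embeds in $\overline{\mathsf E}^1$, and it remains to show that each $\overline E_Z$ is torsion-free.

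\emph{Leading terms.} Passing to an isogenous cover, we may assume that $Y=Y'\times Y''$ and $Z=Y'\times Z''$, where $Z''$ has finite stabilizer. Let $\kappa=k(Z'')$. Let $\nu$ and $\mathcal N''$ be the normal space and the fiber of $\mathcal N$ at the generic point of $Z''\subset Y''_k$. Put $\mathsf G=\operatorname{Sym}_\kappa\nu\otimes_\kappa\mathcal N''$, a polynomial ring over $\kappa$.

Filter $E_Z$ by the annihilators of the powers of the maximal ideal. The description of local cohomology by negative powers of local equations gives
\[
\operatorname{gr}E_Z\simeq T(Y'_\kappa)\otimes_\kappa\mathsf G .
\]
A vector of $\Lie Y'$ preserves the filtration and acts on the first factor. A vector of $\Lie Y''$ raises the filtration by one, and acts as multiplication by its image in $\nu$.

The map $k[\Lie Y'']\to\operatorname{Sym}_\kappa\nu$ is injective. This is Weissauer's theorem \cite[Theorem 1]{Wei} that the conormal variety of a subvariety with finite stabilizer dominates the dual of the Lie algebra. We recall the reason, working over $\CC$ by the Lefschetz principle. Suppose that the image has codimension $c>0$. The form $\sum d\xi_i\wedge dz_i$ vanishes on the conormal variety. So the fiber over a general $\xi$, of dimension $c$, is everywhere tangent to the $c$-dimensional annihilator of the tangent space of the image at $\xi$. Its components are therefore translates of an abelian subvariety. By countability this subvariety is the same for a dense set of $\xi$, and so it stabilizes $Z''$.

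\emph{Torsion.} Since $\sum E_{Z/Y_0}$ is torsion, a torsion class in $\overline E_Z$ lifts to an element $h\in E_Z$ killed by some $\sL\ne0$. Suppose $h\ne0$. The part of $\sL$ of top degree in $\Lie Y''$ gives a nonzero element of $\mathsf G[\Lie Y']$ that kills the leading term of $h$. If $Y'=0$, this is impossible. Otherwise apply the induction hypothesis to $Y'_\kappa$, noting that torsion-freeness is preserved by extension of scalars from $\kappa$ to $\mathsf G$. It shows that the leading term of $h$ lies in $\sum_{Y_0\ne0}T((Y'/Y_0)_\kappa)\otimes\mathsf G$. So it is the leading term of an element of $\sum E_{Z/Y_0}$. Subtracting this element leaves a torsion element of lower degree. Repeating, we get $h\in\sum E_{Z/Y_0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tech}]
(i) Put $M^j=\overline{\mathsf E}^j\otimes_kP$, so that $M^0=Q/Q_<$, and write $\delta$ for the differential. By Lemma \ref{cousin}, this complex is exact, and $M^j$ is a union of submodules of free $P[\partial]$-modules. Hence $\sL$ is injective on $M^j$.

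We claim that $\psi-1$ is injective on $M^2$ and on $M^1/\sL M^1$. Each of these groups is a direct sum indexed by subvarieties $Z$. The map $\psi$ identifies the summand at $Z$ with the invariants of $\ker[q^r]$ in the sum over the components of $\psi^{-1}(Z)$. This kernel permutes the components transitively. So the support of $\psi\eta$ is exactly the inverse image of the support of $\eta$, and the claim follows from Lemma \ref{deg}.

Let $\sL b=(\psi-1)y$. The class of $\delta y$ in $M^1/\sL M^1$ is $\psi$-invariant, so $\delta y=\sL\eta$ for some $\eta\in M^1$. Cancelling $\sL$ gives $\delta b=(\psi-1)\eta$. Then $(\psi-1)\delta\eta=0$, so $\delta\eta=0$, and $\eta=\delta h$ for some $h\in M^0$. Thus $b=(\psi-1)h$ in $Q/Q_<$.

(ii) For an ample prime divisor $Z$, adjoin to $E_Z$ a symbol $\log Z$. Its derivatives are the polar parts of the logarithmic derivatives of a local equation of $Z$. Place $\log Z$ one step below the simple poles in the filtration. The leading term argument above, with $Y'=0$, shows that $E_Z\oplus\CC\log Z$ is torsion-free. So $\sL$ is injective on
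\[
M=\bigoplus_{Z\text{ ample}}(E_Z\oplus\CC\log Z)\otimes P,
\]
and $\psi-1$ is injective on $M/\sL M$. As in (i), the image of $b+\sum c_i\log a_i$ lies in $(\psi-1)M$.

Taking the coefficients of the symbols $\log Z$, we find that the ample part of $\sum c_i\otimes\operatorname{div}(a_i)$ equals $(\psi-1)\Delta$ for some $\Delta\in P\otimes\Div Y$. By Lemma \ref{deg}, $\psi-1$ is injective on $(P/P^\psi)\otimes\Div Y$. Therefore $\Delta\in P^\psi\otimes\Div Y$.
\end{proof}

\end{document}
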